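\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{notation}{Notation}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\rt}{\mathrm{right}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\miss}{\mathrm{miss}}

\begin{document}

\title{A Linear-Time Algorithm for the\\ Longest Path Problem on Cocomparability Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The longest path problem is NP-hard in general, but it can be solved in $O(n^4)$ time on interval graphs~\cite{IMN} and, more generally, on cocomparability graphs~\cite{MC}. We give a deterministic algorithm that finds a longest path of a cocomparability graph with $n$ vertices and $m$ edges in $O(n+m)$ time. The algorithm rests on two structural results. First, for every cocomparability graph there is an interval graph on the same vertices, with at most twice as many edges, whose maximal paths have exactly the same vertex sets. For path problems, this answers the question of Mertzios and Corneil whether Lexicographic Depth First Search (LDFS) exposes an interval structure in cocomparability graphs. Second, from this interval graph we construct $n$ intervals such that, for every $k$, the largest number of vertices covered by $k$ disjoint paths equals the largest number of intervals hit by $k$ points. Both constructions take linear time.\newline

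\noindent\textbf{Keywords:} Cocomparability graphs, interval graphs, longest path problem, lexicographic depth first search, unit-Monge matrices, linear-time algorithm.
\end{abstract}

\section{Introduction}

In the \emph{longest path} problem we are given a graph and we look for a simple path with as many vertices as possible. The problem contains the Hamiltonian path problem, and so it is NP-hard on every class of graphs on which the latter is NP-complete. On general graphs it cannot even be approximated within a constant factor in polynomial time, unless P=NP~\cite{KMR}.

The Hamiltonian path problem is well understood on interval graphs and on the larger class of \emph{cocomparability} graphs, that is, the incomparability graphs of partial orders. On interval graphs a greedy procedure finds a minimum path cover in linear time~\cite{AR}. Corneil, Dalton, and Habib~\cite{CDH} showed that the same procedure works on cocomparability graphs once the vertices have been ordered by \emph{Lexicographic Depth First Search (LDFS)}~\cite{CK}, and K\"ohler and Mouatadid~\cite{KM} showed how to compute such an ordering in linear time.

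The known algorithms for the longest path problem are much slower, since they must also decide which vertices to leave out. Ioannidou, Mertzios, and Nikolopoulos~\cite{IMN} gave the first polynomial algorithm for interval graphs, with running time $O(n^4)$. Mertzios and Corneil~\cite{MC} obtained the same bound for cocomparability graphs by dynamic programming over an LDFS ordering; another polynomial algorithm for this class is due to Ioannidou and Nikolopoulos~\cite{IN}. Motivated by the high degree of these bounds, Giannopoulou, Mertzios, and Niedermeier~\cite{GMN} gave an $O(k^9n)$ algorithm for interval graphs, given with their representation, that become proper interval graphs after deleting $k$ vertices. As far as we know, $O(n^4)$ has remained the best general bound, even for interval graphs.

In the present paper we solve the longest path problem on cocomparability graphs, and hence on interval and permutation graphs, in $O(n+m)$ time (Theorem~\ref{thm:main}). Thus, on these classes, finding a longest path takes asymptotically no longer than reading the graph.

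The proof has three parts. We first replace the given graph by an interval graph with the same maximal vertex sets of paths (Theorem~\ref{thm:interval}). It was asked in~\cite{MC} whether LDFS reveals an interval structure in cocomparability graphs, and this theorem provides one for path problems. We then replace the dynamic programming table of~\cite{IMN,MC} by a multiset of only $n$ intervals, called \emph{cells}, in such a way that covering vertices with $k$ paths corresponds to hitting cells with $k$ points (Theorem~\ref{thm:cells}). The cells are updated vertex by vertex, using Tiskin's multiplication of unit-Monge matrices~\cite{Tiskin}. This multiplication normally costs a logarithmic factor. In the last part we show by an amortized analysis that the products arising here take linear time in total.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and states the two algorithmic results that we use without proof. Section~\ref{sec:structure} contains the reduction to interval graphs. In Section~\ref{sec:longest} we develop the algorithm and analyze it, and Section~\ref{sec:conclusion} lists some open problems.

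\section{Preliminaries and notation}\label{sec:prelim}

Graphs are finite, simple, and undirected, and they are given by adjacency lists. For $G=(V,E)$ we put $n=|V|$ and $m=|E|$. The subgraph induced by $Y\subseteq V$ is $G[Y]$. The set $Y$ is \emph{$k$-coverable} if it is the union of the vertex sets of at most $k$ vertex-disjoint paths. Intervals such as $[a,b]$ and $(a,b]$ are sets of integers, and logarithms are binary. Running times refer to a RAM with words of $\Theta(\log n)$ bits.

\subsection{Vertex orderings}

We identify $V$ with $[1,n]$, and we write $x\prec y$ if $x<y$ and $xy\notin E$.

\begin{definition}
The ordering of $V$ is \emph{admissible} if
\begin{enumerate}
\item[(O1)] the relation $\prec$ is transitive, and
\item[(O2)] whenever $x<y<z$, $xz\in E$, and $y\prec z$, there is a vertex $w$ with $y<w<z$, $yw\in E$, and $x\prec w$.
\end{enumerate}
\end{definition}

Admissible orderings are exactly the reversals of the LDFS umbrella-free orderings of~\cite{MC}. The following result builds on~\cite{MS}.

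\begin{theorem}[K\"ohler and Mouatadid~\cite{KM}]\label{thm:KM}
An admissible ordering of a cocomparability graph can be computed in $O(n+m)$ time.
\end{theorem}

Any integers $l_1,\ldots,l_n$ with $1\le l_i\le i$ define an interval graph, namely the intersection graph of the intervals $[l_i,i]$. In this graph, $j<i$ is adjacent to $i$ if and only if $j\ge l_i$. The natural ordering is admissible for this graph and for all its induced subgraphs, since the premise of (O2) never holds.

\subsection{Algorithms}

We use the following special case of the union--find algorithm of Gabow and Tarjan.

\begin{lemma}[\cite{GT}]\label{lem:GT}
Let a multiset of integers from an interval of length $N$ be given by its multiplicities. Any on-line sequence of $a$ deletions and queries of the form ``largest element $\le s$'' or ``smallest element $\ge s$'' can be executed in $O(N+a)$ time.
\end{lemma}

Algorithm~\ref{alg:greedy} covers a set $Y$ by paths in $O(n+m)$ time. For $Y=V$ it is the greedy procedure of~\cite{AR,CDH}. For general $Y$ it may also visit vertices outside $Y$, but it enters them only from smaller vertices.

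\begin{algorithm}[htb]
\caption{Greedy$(G,Y)$}\label{alg:greedy}
\begin{algorithmic}[1]
\REQUIRE{A graph $G$ with an admissible ordering and a set $Y\subseteq V$}
\ENSURE{Vertex-disjoint paths that contain all vertices of $Y$}
\WHILE{$Y$ has an unvisited vertex}
  \STATE{Start a new path by visiting the smallest unvisited $x\in Y$}
  \WHILE{$x$ has an unvisited neighbor $z$ with $z\in Y$ or $z>x$}
    \STATE{Visit the smallest such $z$ and append it to the path; $x\leftarrow z$}
  \ENDWHILE
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\section{The interval structure of paths in cocomparability graphs}\label{sec:structure}

Throughout this section, $G$ has an admissible ordering. We first study the paths produced by Greedy. We then construct an interval graph in which the same paths are available.

\begin{lemma}\label{lem:order}
Suppose that Greedy$(G,Y)$ visits $y$ after $x$. Let $z$ be the successor of $x$ on its path, or $z=\infty$ if the path ends at $x$.
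\begin{enumerate}
\item[(a)] If $x$ starts a path, then $x<y$.
\item[(b)] If $y<z$, then $x\prec y$.
\item[(c)] The relation $y\prec x$ does not hold.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex $y$ is reached by an increasing subpath from some $y'\in Y$, possibly $y'=y$. This gives (a).

We claim that, when a vertex $v$ is visited, no unvisited $w\in Y$ satisfies $w\prec v$. This is clear if $v$ starts a path. Otherwise let $p$ be the predecessor of $v$, and suppose that such a $w$ exists. Since $w<v$, it is not adjacent to $p$. By induction $w\not\prec p$. Hence $p\prec w\prec v$, which contradicts $pv\in E$.

Now let $y<z$. Then $y'$ is visited after $x$, since otherwise $z$ would lie on the increasing subpath from $y'$ to $y$. As $y'<z$, it is not adjacent to $x$, and the claim gives $x<y'\le y$. Thus Greedy would have preferred $y$ to $z$ if $y$ were adjacent to $x$. This proves (b).

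Finally, if $y\prec x$, then $x$ has a predecessor $p$ by (a), and $p\prec y$ by (b). Hence $p\prec x$, a contradiction.
\end{proof}

The next lemma extends the theorem of~\cite{MC} on normal paths. Its proof adapts the block argument of Coffman and Graham~\cite{CG}; compare also the certificates in~\cite{CDH}.

\begin{lemma}\label{lem:greedy}
If $Y$ is $k$-coverable, then Greedy$(G,Y)$ produces at most $k$ paths.
\end{lemma}

\begin{proof}
We may assume that it produces $k'\ge2$ paths. Write them as one sequence, with a symbol $\infty$ between consecutive paths. We cut this sequence into blocks, starting from the right. Let $B_0$ be the last path and $z_0$ the symbol $\infty$ before it. Given $z_j$, let $x_j$ be the term just before $z_j$. Let $z_{j+1}$ be the last term before $x_j$ that is larger than $x_j$, and let $B_{j+1}$ consist of the terms after $z_{j+1}$ up to and including $x_j$. If no such term exists, then $B_{j+1}$ extends to the beginning of the sequence and we stop. By Lemma~\ref{lem:order}(a), no $z_j$ starts a path, so every $x_j$ exists and is a vertex.

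We obtain blocks $B_0,\ldots,B_r$ and separators $z_0,\ldots,z_{r-1}$. All $k'-1$ symbols $\infty$ are separators. The first vertex of each block starts a path or follows a larger vertex, and thus it belongs to~$Y$.

We claim that $b\prec y$ for all $b\in B_{j+1}$ and $y\in B_j$. Since $y<z_j$, Lemma~\ref{lem:order}(b) gives $x_j\prec y$. Suppose that $b<x_j$ and $by\in E$. By (O2) there is a neighbor $w$ of $x_j$ with $x_j<w<y$ and $b\prec w$. By Lemma~\ref{lem:order}(c), $w$ is not visited before $b$. Moreover $w\notin B_{j+1}$, as $w>x_j$. Thus $w$ is unvisited when $x_j$ is visited, and $x_j<w<z_j$. This contradicts the rule of Greedy and proves the claim.

By (O1) there are no edges between different blocks. Hence deleting at most $r-(k'-1)$ vertices from $G[Y]$ leaves at least $r+1$ components. As $Y$ is $k$-coverable, $r+1\le k+r-(k'-1)$, that is, $k'\le k$.
\end{proof}

\begin{definition}\label{def:H}
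Process the vertices $z=1,\ldots,n$ in order. A vertex $c<z$ is \emph{live at $z$} if no vertex smaller than $z$ has killed it. Let $l_z$ be the smallest neighbor of $z$ that is live at $z$, or $l_z=z$ if there is none. Then $z$ \emph{kills} every vertex $c$ that is live at $z$ and satisfies $l_c\le l_z\le c$. We denote by $H$ the interval graph defined by $l_1,\ldots,l_n$.
\end{definition}

In general $H$ is neither a subgraph nor a supergraph of $G$. However, the two graphs agree on live vertices.

\begin{lemma}\label{lem:live}
If $c$ is live at $z$, then $cz$ is an edge of $G$ if and only if $c\ge l_z$, that is, if and only if it is an edge of $H$.
\end{lemma}

\begin{proof}
Put $x=l_z$. We only need to rule out that $x<c$ and $c\prec z$. In that case $xc\in E$ by (O1), and so $l_c\le x$. Since $c$ did not kill $x$, we have $l_c<l_x$. By (O2) there is a vertex $w$ with $c<w<z$, $cw\in E$, and $x\prec w$. As $c$ is live at $w$, we have $l_w\le c$. If $l_w<l_x$, then $l_w$ is live at $x$ and not adjacent to $x$. This gives $l_w\prec x\prec w$, although $l_w$ is a neighbor of $w$. Therefore $l_c<l_x\le l_w\le c$. So $w$ kills $c$, a contradiction.
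\end{proof}

\begin{theorem}\label{thm:interval}
The graph $H$ has at most $2m$ edges and can be computed in $O(n+m)$ time. For every $k$, the graphs $G$ and $H$ have the same inclusion-maximal $k$-coverable sets.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:live}, the number $l_z$ and the vertices killed by $z$ are found by scanning the neighbors of $z$ in $G$. Let $yz$, where $y<z$, be an edge of $H$ but not of $G$. Then $l_z<y$, and $l_zy\in E$ by (O1). Since $z$ kills $l_z$, this edge of $G$ determines both $y$ and $z$. Hence $H$ has at most $2m$ edges.

Let $F$ be $G$ or $H$, let $\prec$ refer to $F$, and run Greedy$(F,Y)$ for any set $Y$. We show that every edge it uses belongs to both graphs.

We first claim that, if Greedy moves from $x$ to $z>x$, then $x$ is live at $z$. Otherwise $x$ is killed by some $y$ with $x<y<z$; choose a counterexample with $y$ smallest. By Lemma~\ref{lem:live}, $xy$ is an edge of $F$. Since Greedy chose $z$, it visited $y$ before $x$. By Lemma~\ref{lem:order}, $y$ has a predecessor $p$ with $p\prec x$. By the choice of $y$, the vertex $p$ is live at $y$, and hence also at $x$. Lemma~\ref{lem:live} now gives $l_y\le p<l_x$, so $y$ does not kill $x$. This proves the claim, and by Lemma~\ref{lem:live} the edge $xz$ belongs to both graphs.

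Next suppose that Greedy moves from $z$ to $y<z$. By Lemma~\ref{lem:order}, $z$ has a predecessor $x$ with $x\prec y$. By the claim, $x$ is live at $z$ and at $y$. Thus in both graphs $xz$ is an edge and $xy$ is not. By (O1), $yz$ is an edge of both.

Together with Lemma~\ref{lem:greedy}, this shows that a set that is $k$-coverable in one of the graphs is contained in a set that is $k$-coverable in both. Hence the maximal sets coincide.
\end{proof}

\section{The longest path problem on cocomparability graphs}\label{sec:longest}

By Theorem~\ref{thm:interval} we may work with $H$. We put $d_i=i-l_i$, so that $\sum_i d_i\le 2m$. We begin by describing the $k$-coverable sets of $H$.

For $X\subseteq[1,i-1]$, obtain $\theta_i(X)$ as follows: delete the smallest element $\ge l_i$, if there is one; then add $i$ if no element $\ge l_i$ is left. For $Y\subseteq V$ let $e_0(Y)=\emptyset$. Let $e_i(Y)=\theta_i(e_{i-1}(Y))$ if $i\in Y$, and $e_i(Y)=e_{i-1}(Y)$ otherwise. We write $X\sqsubseteq X'$ if $|X\cap[1,t]|\le|X'\cap[1,t]|$ for all $t$.

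\begin{lemma}\label{lem:ends}
A set $Y$ is $k$-coverable in $H$ if and only if $|e_n(Y)|\le k$. Furthermore, $X\sqsubseteq X'$ implies $\theta_i(X)\sqsubseteq\theta_i(X')$.
\end{lemma}

\begin{proof}
Let $Y_i=Y\cap[1,i]$. By Lemma~\ref{lem:greedy}, for the first statement it suffices to show that $e_i(Y)$ is the set of last vertices of the paths of Greedy$(H[Y_i],Y_i)$. Let $i\in Y$. The runs for $Y_{i-1}$ and $Y_i$ agree until a path of the former first ends at a vertex $x\ge l_i$. If this never happens, then $i$ forms a new path. Otherwise the latter run moves from $x$ to $i$. By Lemma~\ref{lem:order}(b) all remaining vertices are larger than $x$, and so they are adjacent to $i$. If there are none, the path ends at $i$. If there are some, it continues with the next path of the former run. In each case the set of last vertices changes by $\theta_i$.

Let $\nu(t)=|X\cap[1,t]|$. Then $|\theta_i(X)\cap[1,t]|$ equals $\nu(t)$ for $t<l_i$, equals $\max\{\nu(l_i-1),\nu(t)-1\}$ for $l_i\le t<i$, and equals $\max\{\nu(l_i-1)+1,\nu(t)-1\}$ for $t\ge i$. These expressions are monotone in $\nu$.
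\end{proof}

\subsection{Three operations on cells}

\begin{notation}
A \emph{cell} is an interval $(s,r]$ with $0\le s<r$. Its \emph{left end} is $s$ and its \emph{right end} is $r$. For a multiset $C$ of cells, $\rt(C)$ is the multiset of its right ends, and $C(t,x)$ is the number of its cells with $s\ge t$ and $r<x$. For a set $X$ of positive integers, $\miss_C(X)$ is the number of cells disjoint from $X$, and $\hit_C(X)=|C|-\miss_C(X)$.
\end{notation}

If $X=\{x_1<\dots<x_k\}$, $x_0=0$, and $x_{k+1}=\infty$, then
\begin{equation}\label{eq:miss}
\miss_C(X)=\sum_{j=0}^{k}C(x_j,x_{j+1}).
\end{equation}

The first operation is the best-fit rule of interval scheduling (cf.~\cite{CL}). Let $P$ be a multiset of positive integers and $B$ a multiset of cells. Process the cells $(s,r]$ of $B$ by nondecreasing $r$. If $P$ has an unused element $\le s$, use the largest such element $s'$ and output $(s',r]$. We denote the output by $\Fit(P,B)$.

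\begin{lemma}\label{lem:fit}
$\Fit(P,B)(t,x)=\min_{p\ge t}\{|P\cap[t,p)|+B(p,x)\}$.
\end{lemma}

\begin{proof}
Stop when the cells with $r<x$ have been processed. The left side counts the used elements $\ge t$. Each of them lies in $[t,p)$ or was used by a cell with $s\ge p$, which proves ``$\le$''. For equality, let $p$ be the smallest unused element $\ge t$, or a sufficiently large number if there is none. All elements in $[t,p)$ are used, and every processed cell with $s\ge p$ has used an element $\ge p$.
\end{proof}

\begin{lemma}\label{lem:deficit}
Let $I$ be a multiset of cells with all ends in $[l,i]$, and put $\varphi_x(p)=I(l,p)+I(p,x)$. In $O(|I|+i-l+1)$ time we can compute a multiset $D$ of cells with all ends in $[l,i]$ such that, for all $p\ge l$ and all $x$,
\[
D(p,x)=\min_{l\le p'\le p}\varphi_x(p')-\min_{p'\ge l}\varphi_x(p').
\]
\end{lemma}

\begin{proof}
For a function $\varphi$, let $\mu(p)=\min_{l\le p'\le p}\varphi(p')$, and let the multiset $P$ contain $\mu(p)-\mu(p+1)$ copies of each $p\ge l$. For $\varphi=\varphi_x$, the right side above is the number of elements $\ge p$ of $P$. Suppose that $\varphi$ is lowered by one on $[l,s]$. Then $\mu(p)$ is lowered by one exactly if $p\le s$ or $\mu(p)=\mu(s)$. Thus $P$ loses one copy of its smallest element $\ge s$, if there is one, and is otherwise unchanged.

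Start with $\varphi=\varphi_\infty$ and remove the cells $(s,r]$ of $I$ from the second summand, by nonincreasing~$r$. Each removal lowers $\varphi$ by one on $[l,s]$. If $P$ thereby loses $s'$, output $(s',r]$. Here $s'<r$, because the current $\varphi$ is nondecreasing from $r$ on. The process passes through every $\varphi_x$ and ends with $P=\emptyset$. So the multiset $P$ for $\varphi_x$ consists of the left ends of the output cells with $r<x$, as required. The time bound follows from bucket sorting and Lemma~\ref{lem:GT}.
\end{proof}

The third operation is the unit-Monge product, and the combining step in the next proof is due to Tiskin~\cite{Tiskin}. We include the proof because we need a weight-balanced form of his recursion.

\begin{lemma}\label{lem:product}
Let $A$ and $B$ be multisets of $q$ cells each, where all left ends of $A$ are smaller than all right ends of $B$. Suppose that, for every $c$, exactly $q_c$ cells of $A$ have right end $c$ and exactly $q_c$ cells of $B$ have left end $c$. Then there is a multiset $A\odot B$, with the left ends of $A$ and the right ends of $B$, such that
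\[
(A\odot B)(t,x)=\min_p\{A(t,p)+B(p,x)\}.
\]
If $A$ and $B$ are sorted by $c$, and for equal $c$ by their other ends, then $A\odot B$ can be computed, sorted by left ends, in time $O\big(1+\sum_{c:\,q_c>0}q_c(1+\log(q/q_c))\big)$.
\end{lemma}

\begin{proof}
Break ties among the left ends of $A$, and among the right ends of $B$, consistently with the given lists. If only one value $c$ occurs, pair the $j$th largest left end with the $j$th smallest right end, for every $j$.

Otherwise split the values $c$ into a lower and an upper part, and let $R_1$ and $R_2$ be the products for the two parts. By merging sorted lists, replace the left ends, and likewise the right ends, by their ranks in $[1,q]$. For $t,x\in[1,q+1]$ the required function is $F=\min\{F_1,F_2\}$, where
\[
F_1(t,x)=R_1(t,x)+R_2(1,x),\qquad F_2(t,x)=R_1(t,q+1)+R_2(t,x).
\]
The difference $\delta=F_1-F_2$ is the number of pairs of $R_2$ with $s<t$ and $r<x$, minus the number of pairs of $R_1$ with $s\ge t$ and $r\ge x$. Increasing one argument by one increases $\delta$ by $0$ or $1$, and the increase can be found in constant time.

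For $t,x\in[1,q]$, give the pair $(t,x)$ the multiplicity
\[
F(t,x+1)-F(t,x)-F(t+1,x+1)+F(t+1,x).
\]
If $\delta(t+1,x+1)\le0$, this is its multiplicity in $R_1$. If $\delta(t,x)\ge0$, it is its multiplicity in $R_2$. Otherwise $\delta(t,x)=-1$, $\delta(t+1,x)=\delta(t,x+1)=0$, and $\delta(t+1,x+1)=1$. Then the pair has equal multiplicities in $R_1$ and $R_2$, so it lies in neither, and its new multiplicity is $1$. Since $F(q+1,x)=F(t,1)=0$, the resulting multiset has counting function $F$. Since $F(t,q+1)=q+1-t$ and $F(1,x)=x-1$, it uses every rank once on each side. It is found in $O(q)$ time by tracing the two monotone staircases that bound the regions $\delta<0$ and $\delta>0$.

Finally, choose a median value $c$ with respect to the weights $q_c$. Recurse on the smaller and on the larger values, and join the three parts by two combining steps. The total weight is at least halved in each recursive call, so a value $c$ takes part in at most $1+\log(q/q_c)$ levels.
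\end{proof}

\subsection{The algorithm}

Starting from $C_0=\emptyset$, \emph{step $i$} (Algorithm~\ref{alg:step}) computes a multiset $C_i$ of $i$ cells contained in $[1,i]$. \emph{Time $i$} is the moment after step $i$. A number $c\in[1,i]$ is a \emph{root} at time $i$ if no $v\in(c,i]$ has $l_v\le c$. The components of the subgraph of $H$ induced by $[1,i]$ are intervals, and the roots are their largest elements. The \emph{root of} $p$ is the smallest root $\ge p$.

\begin{algorithm}[htb]
\caption{Step $i$}\label{alg:step}
\begin{algorithmic}[1]
\REQUIRE{The multiset $C=C_{i-1}$ and the numbers $l=l_i$ and $d=d_i$}
\ENSURE{The multiset $C'=C_i$}
\IF{$d=0$}
  \RETURN{$C\cup\{(i-1,i]\}$}
\ENDIF
\STATE{Split $C$ into the cells $L$ with $r<l$, the \emph{crossing} cells $A$ with $s<l\le r$, and the \emph{inner} cells $I$ with $s\ge l$}
\STATE{Let $\rho$ be the root of $l$ at time $i-1$}
\STATE{Obtain $A^*$ from $A$ by keeping, among the cells with right end $\rho$, only $d$ with the largest left ends (all of them, if there are fewer)}
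\STATE{$J\leftarrow\Fit(\rt(I),I)$; $h\leftarrow|I|-|J|$}
\STATE{Compute $D$ from $I$ by Lemma~\ref{lem:deficit}}
\STATE{$D^*\leftarrow\Fit(\rt(A^*),D)$, together with a cell $(c,i]$ for every unused $c\in\rt(A^*)$}
\STATE{$K\leftarrow A^*\odot D^*$, together with a cell $(s,i]$ for every $(s,\rho]\in A\setminus A^*$}
\RETURN{$L\cup J\cup K$, together with $h+1$ copies of $(l-1,i]$}
\end{algorithmic}
\end{algorithm}

For example, the claw has $(l_1,l_2,l_3,l_4)=(1,2,3,1)$. We get $C_3=\{(0,1],(1,2],(2,3]\}$ and $C_4=\{(0,2],(2,3],(0,4],(0,4]\}$. One point hits at most three of these cells, and two points can hit all four.

Part (a) of the next lemma corresponds to the step in~\cite{IMN,MC} that joins two paths through a new vertex.

\begin{lemma}\label{lem:step}
In step $i$ the following hold.
\begin{enumerate}
\item[(a)] If $t<l\le x\le i$, then $C'(t,x)=\min_{l\le p\le x}\{C(t,p)+C(p,x)\}$.
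\item[(b)] If $l\le t\le x\le i$, then $C'(t,x)=\min_{t\le p\le x}\{I(l,p)-I(l,t)+C(p,x)\}$ and $C'(t,\infty)=C'(t,i)$.
\item[(c)] If $t<l$, then $C'(t,x)=C(t,x)$ for $x\le l$, and $C'(t,\infty)=C(t,\infty)+1$.
\item[(d)] $C'(t,\infty)\le i-t$ for all $t\in[0,i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$. For $d=0$, where $I=\emptyset$, all statements are immediate. Let $d\ge1$. By (d) for the previous step, $|I|<d$. Statement (c) follows from the construction. The cells of $C'$ with $s\ge l$ are those of $J$, so (b) follows from Lemma~\ref{lem:fit}. Both here and below, no $p>x$ is better than $p=x$. Statement (d) follows from (c), and from (b) with $p=t$.

It remains to prove (a). Cells with right end $i$ are not counted, so
\[
C'(t,x)=L(t,\infty)+J(l,x)+\min_{p\ge l}\{A^*(t,p)+D^*(p,x)\}.
\]
We may replace $D^*$ by $D$ in this minimum. Indeed, by Lemma~\ref{lem:fit}, $D^*(p,x)\le D(p,x)$, and $D^*(p,x)=|\rt(A^*)\cap[p,p')|+D(p',x)$ for some $p'\ge p$. Moreover $A^*(t,p)+|\rt(A^*)\cap[p,p')|\ge A^*(t,p')$.

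By Lemma~\ref{lem:fit}, $J(l,x)=\min_{p\ge l}\varphi_x(p)$. So Lemma~\ref{lem:deficit} gives
\begin{equation}\label{eq:JD}
J(l,x)+D(p,x)=\min_{l\le p'\le p}\varphi_x(p').
\end{equation}
As $A^*(t,p)$ is nondecreasing in $p$, we obtain
\begin{equation}\label{eq:local}
C'(t,x)=L(t,\infty)+\min_{p\ge l}\{A^*(t,p)+I(l,p)+I(p,x)\}.
\end{equation}
For $p=l$ the expression in braces is at most $|I|<d$. Whenever $A^*(t,p)\ne A(t,p)$, both numbers are at least $d$. Thus replacing $A^*$ by $A$ changes neither the minimum nor the minimizers. Finally, $C(t,p)=L(t,\infty)+A(t,p)+I(l,p)$ and $C(p,x)=I(p,x)$.
\end{proof}

\begin{lemma}\label{lem:forward}
Let $X\subseteq[1,i-1]$. Then $\hit_{C'}(X)\ge\hit_C(X)$, with equality if $X\subseteq[1,l-1]$. Furthermore, $\hit_{C'}(\theta_i(X))\ge\hit_C(X)+1$.
\end{lemma}

\begin{proof}
We use~(\ref{eq:miss}) and $|C'|=|C|+1$. By Lemma~\ref{lem:step}, $C'(t,x)\le C(t,x)$ for $x\le i$. The same holds for $x=\infty$ if $t\ge l$. Together with Lemma~\ref{lem:step}(c), this gives the first statement.

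Let $t$ be the largest element of $X\cup\{0\}$ below $l$, and let $p$ be the smallest element $\ge l$ of $X\cup\{i\}$. Let $x$ be the smallest element $\ge l$ of $\theta_i(X)$. By Lemma~\ref{lem:step}(a), $C'(t,x)\le C(t,p)+C(p,x)$. The other terms of~(\ref{eq:miss}) do not increase, and $C'(i,\infty)=0$. Hence $\miss_{C'}(\theta_i(X))\le\miss_C(X)$.
\end{proof}

\begin{lemma}\label{lem:backward}
Let $X\subseteq[1,i]$ have $k\ge1$ elements in $[l,i]$. Then there is a set $X^\circ\subseteq[1,i-1]$, with at most $k+1$ elements in $[l,i]$, such that $\miss_C(X^\circ)\le\miss_{C'}(X)$ and $\theta_i(X^\circ)\sqsubseteq X$.
\end{lemma}

\begin{proof}
Let these elements be $x_1<\dots<x_k$, put $x_{k+1}=i$, and let $t$ be the largest element of $X\cup\{0\}$ below $l$. Choose a minimizer $p_0\in[l,x_1]$ for $C'(t,x_1)$ in Lemma~\ref{lem:step}(a). For $1\le j\le k$, choose a minimizer $p_j\in[x_j,x_{j+1}]$ for $C'(x_j,x_{j+1})$ in Lemma~\ref{lem:step}(b). Cells with left end at least $p_{j-1}$ are inner, so
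\[
C(p_{j-1},p_j)\le C(p_{j-1},x_j)+I(l,p_j)-I(l,x_j).
\]
Summation gives
\[
C(t,p_0)+\sum_{j=1}^kC(p_{j-1},p_j)+C(p_k,i)\le C'(t,x_1)+\sum_{j=1}^kC'(x_j,x_{j+1}).
\]
Obtain $X^\circ$ from $X$ by replacing $x_1,\ldots,x_k$ with $p_0,\ldots,p_k$, and then discarding $i$, which hits no cell of $C$. By~(\ref{eq:miss}), $\miss_C(X^\circ)\le\miss_{C'}(X)$. The set $\theta_i(X^\circ)\cap[l,i]$ is either $\{i\}$ or a subset of $\{p_1,\ldots,p_k\}$. As $p_j\ge x_j$, we get $\theta_i(X^\circ)\sqsubseteq X$.
\end{proof}

\begin{theorem}\label{thm:cells}
For every $k$, the largest size of a $k$-coverable set of $G$ equals $\max\{\hit_{C_n}(X):|X|\le k\}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:interval} we may consider $H$. If $Y$ is $k$-coverable, then $|e_n(Y)|\le k$ by Lemma~\ref{lem:ends}. By Lemma~\ref{lem:forward} and induction, $e_n(Y)$ hits at least $|Y|$ cells of $C_n$.

Conversely, let $X_n\subseteq[1,n]$ have at most $k$ elements. Start with $Y=\emptyset$ and consider $i=n,\ldots,1$. If $X_i$ meets $[l_i,i]$, put $X_{i-1}=X_i^\circ$ and add $i$ to $Y$. Otherwise put $X_{i-1}=X_i$. By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, the number of cells that are hit drops by at most one in the first case and is unchanged in the second. Hence $|Y|\ge\hit_{C_n}(X_n)$. Since $X_0=\emptyset$ and $\theta_i$ is monotone, induction gives $e_i(Y)\sqsubseteq X_i$ for all $i$. Thus $|e_n(Y)|\le k$, and $Y$ is $k$-coverable.
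\end{proof}

\begin{corollary}
In a cocomparability graph, the largest number of vertices covered by at most $k$ disjoint paths is a concave function of $k$.
\end{corollary}

\begin{proof}
Partially order $C_n$ by the relation ``lies entirely to the left of''. The antichains are the families of cells with a common point. Greene and Kleitman~\cite{GK} proved that, in every finite poset, the largest size of a union of $k$ antichains is concave in $k$.
\end{proof}

The case $k=1$ of the proof of Theorem~\ref{thm:cells} gives Algorithm~\ref{alg:main}.

\begin{algorithm}[htb]
\caption{A longest path of a cocomparability graph}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE{A cocomparability graph $G$}
\ENSURE{A longest path of $G$}
\STATE{Compute an admissible ordering and the numbers $l_1,\ldots,l_n$ of Definition~\ref{def:H}}
\FOR{$i=1$ to $n$}
  \STATE{Execute step $i$ (Algorithm~\ref{alg:step}) and store its multisets $I$ and $A^*$}
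\ENDFOR
\STATE{$X\leftarrow\{p\}$, where $p$ lies in the largest number of cells of $C_n$; $Y\leftarrow\emptyset$}
\FOR{$i=n$ downto $1$}
  \IF{$X\cap[l_i,i]\ne\emptyset$}
    \STATE{$Y\leftarrow Y\cup\{i\}$; $X\leftarrow X^\circ$ (Lemma~\ref{lem:backward})}
  \ENDIF
\ENDFOR
\RETURN{Greedy$(G,Y)$}
\end{algorithmic}
\end{algorithm}

\subsection{The running time}

A \emph{root cell} is a cell whose right end is a root. By induction, every cell lies within one component. Hence all root cells that contain a point $p$ end at the root of $p$. Let $W_i$ be the multiset of cells of $C_i$ with right end in $[l_i,i-1]$. These are the non-root cells produced by step $i$.

\begin{observation}\label{obs:step}
Let $d_i\ge1$. Then (a) $\rt(W_i)$ is a submultiset of $\rt(I)$, so $|W_i|\le|I|<d_i$; and (b) more cells of $C_i$ have right end $i$ than cells of $C_{i-1}$ have right end $\rho$.
\end{observation}

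Indeed, (\ref{eq:JD}) with $p=l$ shows that $\rt(J)\cup\rt(D)=\rt(I)$ as multisets, which gives (a). Part (b) follows from $C'(0,i)\le C(0,\rho)+C(\rho,i)=\miss_C(\{\rho\})$.

Let $M_i$ be $d_i$ plus the number of non-root cells at time $i-1$ with right end $\ge l_i$. Step $i$ changes the number of non-root cells by $|W_i|-(M_i-d_i)$. Therefore
\begin{equation}\label{eq:M}
\sum_iM_i\le2\sum_id_i\le4m.
\end{equation}

\begin{lemma}\label{lem:data}
Apart from the product $A^*\odot D^*$, step $i$ can be executed in $O(1+M_i)$ time. The same bound holds for computing $X^\circ$ from $X$.
\end{lemma}

\begin{proof}
Each cell has a record. A crossing cell keeps its record, since only its right end changes. The records of inner cells are destroyed. New records are created first for the copies of $(l-1,i]$, and then for $J$ by nondecreasing left end. Thus the order of creation is sorted by left ends.

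We keep the root cells in a doubly linked list in this order. Their right ends are not stored, as they are determined by the roots, which we keep in a stack. In particular, the cells of $A\setminus A^*$ need no update. We keep the non-root cells in a second stack, sorted by right end and then by left end, with the largest on top. Each stacked record points to the last record preceding it among the root cells and the cells above it in the stack, or to the head of the list if there is none.

A step with $d=0$ is trivial. Otherwise we pop the cells with $r\ge l$ and insert each into the list directly after the record to which it points. The list stays in order, and $I$ is now its tail. We remove $I$, finding the right ends of its root cells by a scan of $[l,i]$. We then walk backwards until we have collected $d$ cells with right end $\rho$ or have left the component of $l$. All other cells passed on the way have just been popped. This yields $A^*$, sorted as required by Lemma~\ref{lem:product}, and $|A^*|\le M_i$. The multisets $J$, $D$, and $D^*$ involve only numbers in $[l,i]$. They are computed and sorted in $O(M_i)$ time by bucket sorting and Lemma~\ref{lem:GT}.

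After computing the product, we append the new records to the list. We sort $W_i$ by right end with a stable bucket sort, starting from the order by left ends. We then unlink and push its cells one by one, each pointing to its current predecessor in the list. The pointer of a cell that stayed in the stack remains valid. Indeed, no record preceding it was created or destroyed, and every such record that was a root cell or above it in the stack is still one or the other.

For the last statement, keep $X$ as a sorted stack. By~(\ref{eq:local}), $p_0$ is found from $A^*$ and $I$ by prefix sums. The search for $p_j$ needs only the values $I(l,p)$ and the inner cells with $s\ge x_j$ and $r<x_{j+1}$. So all these searches take $O(1+M_i)$ time together.
\end{proof}

At this point we already have an $O(n+m\log n)$ algorithm. By Lemma~\ref{lem:product}, a product is expensive only if the crossing cells are spread over many right ends. The next two lemmas show that this cannot happen often. For $p\le i$, let $u_i(p)$ be the largest $u\le i$ with $l_u\le p$. Note that $u_i(p)\ge p$.

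\begin{lemma}\label{lem:depth}
Let $u=u_i(p)$ and $\Delta=\max\{d_v:u\le v\le i\}$. At time $i$, at most $5\Delta$ non-root cells contain $p$.
\end{lemma}

\begin{proof}
Every step $v\in(u,i]$ has $l_v>p$. It therefore preserves the number of cells that contain $p$, and it adds one to the number of cells with right end $\ge p$. At time $v\in[u,i]$, let $b_v$ be the number of cells that end at the root of $p$, and let $a_v\le b_v$ be the number of those that contain $p$. By Observation~\ref{obs:step}(b), $b_v$ is nondecreasing. At time $u$ the root of $p$ is $u$, and at most $d_u$ cells have right end in $[p,u-1]$. This gives the following fact, for all $p$ and $i$.

\begin{quote}
$(*)$ At time $i$, at most $d_u+i-u$ cells have a right end $\ge p$ other than the root of $p$, where $u=u_i(p)$.
\end{quote}

At time $u$, at most $\Delta$ non-root cells contain $p$. So it suffices to show that $a_i\ge a_u-4\Delta$. We may assume that there is a last step $v\in(u,i]$ with $a_v<a_{v-1}$. In this step, $A^*$ includes a cell that has right end $\rho$ and contains $p$. By the choice of $A^*$, all cells of $A\setminus A^*$ contain $p$ as well. Hence
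\[
b_v-a_v\le|A^*|+h+1\le|A^*|+\Delta.
\]
Let $u'=u_{v-1}(l_v)$, so that $u'\ge\max\{u,l_v\}$. Applying $(*)$ to the point $l_v$ at time $v-1$ gives $|A^*|\le d_v+d_{u'}+(v-1-u')\le3\Delta$. Therefore $a_i\ge a_v\ge b_v-4\Delta\ge b_u-4\Delta\ge a_u-4\Delta$.
\end{proof}

We now define the potential. Let $B$ be a multiset of cells, of which $n_c(B)$ have right end $c$. For $T\ge1$ put
\[
\alpha_T(B)=\sum_c\min\{T,n_c(B)\},\qquad \beta_T(B)=\min_X\{\miss_B(X)+T|X|\},\qquad \pi_T=\alpha_T-\beta_T.
\]

\begin{observation}\label{obs:pi}
(a) $\pi_T(B)\ge0$, with equality if all cells have the same right end, or if no point lies in more than $T$ cells. (b) If $B_1$ consists of the cells of $B$ with $r<c$ and $B_2$ of those with $r\ge c$, then $0\le\pi_T(B)-\pi_T(B_1)-\pi_T(B_2)\le T$.
\end{observation}

For (a), the set $X=\{c:n_c(B)>T\}$ shows that $\beta_T\le\alpha_T$. In the two special cases, $\beta_T(B)$ equals $\min\{T,|B|\}$ and $|B|$, respectively. For (b), $\alpha_T$ is additive and $\beta_T$ is subadditive. Moreover, a set $X$ for $B$ yields the sets $X\cap[1,c)$ for $B_1$ and $(X\cap[c,\infty))\cup\{c\}$ for $B_2$, which miss no further cells.

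\begin{lemma}\label{lem:amortized}
The products $A^*\odot D^*$ of all steps take $O(n+m)$ time in total.
\end{lemma}

\begin{proof}
Let $T$ range over the powers of two. Consider a step $i$ with $d_i\ge1$, and put $n_c=n_c(C_{i-1})$. Let $\gamma_T(i)$ be the number of crossing cells whose right end $c$ has $n_c\le T$. In the bound of Lemma~\ref{lem:product} we have $q\le M_i$, so the term for $c=\rho$ is $O(M_i)$. Every other $c$ that occurs is a non-root, and
\[
q_c\log\frac{M_i}{q_c}=q_c\log\frac{M_i}{n_c}+q_c\log\frac{n_c}{q_c}\le q_c\big(1+|\{T:n_c\le T\le M_i\}|\big)+n_c.
\]
These $n_c$ sum to at most $M_i$. So the product takes $O(M_i+\sum_{T\le M_i}\gamma_T(i))$ time, and it remains to bound the sum of the numbers $\gamma_T(i)$.

At time $i$, the \emph{segment} $S_u$ is the set of non-roots $p$ with $u_i(p)=u$. It is created as $[l_u,u-1]$ by step $u$, and every later step $v$ intersects it with $[1,l_v-1]$. Empty segments are discarded. For an interval $Z$, write $\pi_T[Z]$ for the value of $\pi_T$ on the current cells with right end in $Z$. Let $\Pi_T(i)\ge0$ be the sum of $\pi_T[S]$ over all segments $S$ at time $i$. Then $\Pi_T(0)=0$, and steps with $d_i=0$ do not change $\Pi_T$.

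Fix a step $i$ with $d_i\ge1$. Segments, roots, and $\pi_T[\cdot]$ now refer to time $i-1$. Put $Q=\sum_S\pi_T[S\cap[l,i-1]]$. By Observation~\ref{obs:pi}(b),
\begin{equation}\label{eq:change}
\Pi_T(i)-\Pi_T(i-1)\le\pi_T(W_i)-Q.
\end{equation}
If $T>M_i$, then $|W_i|<T$, so $\pi_T(W_i)=0$ and $\Pi_T$ does not increase. Let $T\le M_i$. Call a segment $S_u\subseteq(l,i-1]$ \emph{heavy} if $d_u>T/10$, and call a root $c>\rho$ \emph{heavy} if $n_c>T/2$. Let $g_T(i)$ be the number of heavy segments and heavy roots.

\medskip\noindent\emph{Claim 1.} $\pi_T(W_i)+\gamma_T(i)\le\pi_T(A\cup I)+3T$.

By Observation~\ref{obs:step}(a), $\alpha_T(W_i)\le\alpha_T(I)\le\alpha_T(A\cup I)-\gamma_T(i)$. Let $X\subseteq[1,i]$ attain $\beta_T(W_i)$. The set $[1,l]$ hits every cell of $C_i\setminus W_i$, so $X\cup[1,l]$ misses at most $\miss_{W_i}(X)$ cells of $C_i$. Apply Lemma~\ref{lem:backward} to $X\cup[1,l]$, and then replace all points below $l$ by the point $l$. This replacement loses no cell of $A\cup I$. We obtain at most $|X|+3$ points that miss at most $\miss_{W_i}(X)$ cells of $A\cup I$. Thus $\beta_T(A\cup I)\le\beta_T(W_i)+3T$, and Claim~1 follows.

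\medskip\noindent\emph{Claim 2.} $\pi_T(A\cup I)\le Q+(2g_T(i)+3)T$.

Mark the following subintervals of $[l,i-1]$: each heavy segment, each heavy root, the root $\rho$, and the part in $[l,i-1]$ of the segment containing $l$, if there is one. Together with the maximal unmarked intervals, they partition $[l,i-1]$ into at most $2g_T(i)+4$ intervals. By Observation~\ref{obs:pi}(a), the values $\pi_T[\cdot]$ of the marked intervals sum to at most $Q$. By Observation~\ref{obs:pi}(b), it suffices to prove that $\pi_T[Z]=0$ for every maximal unmarked interval $Z$.

We show that each point $p$ lies in at most $T$ cells with right end in $Z$. We may assume that $p\in Z$. At most $T/2$ of these cells are root cells, since they end at the same root and this root is not heavy. If there are also non-root cells among them, then $p$ is not a root. Let $c$ be the largest non-root in $Z$, and put $u=u_{i-1}(p)$ and $j=u_{i-1}(c)$, so that $u\le j$. The roots in $[1,c]$ and the cells that end in $[1,c]$ have not changed since time $j$, and $u_j(p)=u$. By Lemma~\ref{lem:depth} at time $j$, it is enough to check that $d_v\le T/10$ for all $v\in[u,j]$.

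This holds for $v=u$, because $S_u$ is unmarked. Let $v>u$ and $d_v>0$. Then $l_v>p$, so $c'=\min\{l_v,c\}$ is a non-root in $Z$. The index $w=u_{i-1}(c')$ satisfies $w\ge v$ and $l_w\le l_v$. As $S_w$ is unmarked, $d_v\le d_w\le T/10$. This proves Claim~2.

\medskip
By~(\ref{eq:change}) and the two claims, $\gamma_T(i)+\Pi_T(i)-\Pi_T(i-1)\le(2g_T(i)+6)T$ whenever $T\le M_i$. Summing over all $i$ and $T$ gives
\[
\sum_i\sum_{T\le M_i}\gamma_T(i)\le12\sum_iM_i+2\sum_i\sum_{T\le M_i}T\,g_T(i).
\]
A segment $S_u$ can be heavy only in the step that empties it, and only for $T<10d_u$. So it contributes $O(d_u)$ to the last sum. A root $c>\rho$ is heavy only for $T<2n_c$, and all cells that end at $c$ are inner. So the heavy roots of step $i$ contribute $O(|I|)=O(d_i)$. By~(\ref{eq:M}) the total is $O(m)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Given a cocomparability graph $G$ with $n$ vertices and $m$ edges, Algorithm~\ref{alg:main} computes a longest path of $G$ in $O(n+m)$ time.
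\end{theorem}

\begin{proof}
By the proof of Theorem~\ref{thm:cells}, the algorithm finds a largest $1$-coverable set $Y$ of $H$. By Theorem~\ref{thm:interval}, $Y$ is also a largest $1$-coverable set of $G$. By Lemma~\ref{lem:greedy}, Greedy$(G,Y)$ returns a single path that contains $Y$, and this is a longest path.

The first line takes $O(n+m)$ time by Theorems~\ref{thm:KM} and~\ref{thm:interval}. The two loops take $O(n+m)$ time by~(\ref{eq:M}) and Lemmas~\ref{lem:data} and~\ref{lem:amortized}. The point $p$ is found in $O(n)$ time by prefix sums, and Greedy scans each adjacency list at most once.
\end{proof}

\section{Conclusion and further research}\label{sec:conclusion}

We have shown that a longest path of a cocomparability graph can be found in linear time. The LDFS ordering serves to pass to an equivalent interval graph, and the optimal coverings of that graph by any number of paths are described by a single family of $n$ intervals. The following questions are not settled here.

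\begin{itemize}
\item Since Theorem~\ref{thm:interval} preserves all maximal sets, it also reduces the problem with nonnegative vertex weights to interval graphs. Our time bound, however, uses that each vertex creates only one cell. Can a path of maximum weight be found in nearly linear time?
\item If an interval graph is given by its $n$ intervals, can a longest path be found in $O(n\log^{c}n)$ time for some constant $c$?
\item Are there analogues of Theorems~\ref{thm:interval} and~\ref{thm:cells} for cycles?
\end{itemize}

\end{document}
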